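\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\E}{{\rm E}}
\newcommand{\A}{{\cal A}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill $\square$\medskip}

\title{The bipartition number of a random graph\\ up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau(G)$ be the least number of complete bipartite graphs that partition the edges of $G$. We show that asymptotically almost surely a random graph $G$ in $G(n,1/2)$ satisfies
\[
\tau(G)=n-(1+\sigma)\log_2 n+(1+1/\sigma)\log_2\log_2 n+O(1),
\]
where $\sigma=\sqrt{\log(8/3)/\log(4/3)}=1.846\ldots$. We prove a formula of the same precision for every constant $p$ between the critical probability $p_0\approx 0.312$ of Bohman and Hofstad and $1/2$. We also show that $n-\tau(G)=\Theta(\log n)$ for every constant $0<p<1$, and we prove the conjecture of Chung and Peng on sparse random graphs.
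\end{abstract}

\section{Introduction}
A {\it decomposition} of a graph $G$ is a partition of its edge set into complete bipartite graphs. The {\it bipartition number} $\tau(G)$ is the smallest number of parts in a decomposition. Graham and Pollak \cite{gp} showed that $\tau(K_n)=n-1$. If $G$ has $n$ vertices and independence number $\alpha(G)$, then stars centered outside a largest independent set give
\begin{equation}\label{star}
\tau(G)\le n-\alpha(G).
\end{equation}
According to \cite{krw}, Erd\H{o}s conjectured that (\ref{star}) is an equality for almost all graphs.

For $G\in G(n,p)$ with constant $p\le 1/2$, Chung and Peng \cite{cp} proved that asymptotically almost surely (a.a.s.) $\tau(G)\ge n-o((\log n)^{3+\epsilon})$ for every $\epsilon>0$. Alon \cite{alon} disproved the conjecture of Erd\H{o}s. Alon, Bohman and Huang \cite{abh} then showed that $n-\tau(G)$ exceeds $\alpha(G)$ by a constant factor when $p=1/2$. To our knowledge, the best bounds for $G(n,1/2)$ have since been
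\[
2.015\log_2 n\le n-\tau(G)\le(\log n)^{3+\epsilon}.
\]
Whether $n-\tau(G)=O(\log n)$ was asked in \cite{abh}, and again by Bohman and Hofstad \cite{bh}. We answer this question and determine $\tau(G)$ up to a bounded error.

\begin{theorem}\label{t:half}
Let $\sigma=\sqrt{\log(8/3)/\log(4/3)}$. There is a constant $C$ such that a random graph $G$ in $G(n,1/2)$ a.a.s.\ satisfies
\[
\left|\tau(G)-\Big(n-(1+\sigma)\log_2 n+(1+1/\sigma)\log_2\log_2 n\Big)\right|\le C.
\]
\end{theorem}

Thus $n-\tau(G)$ is about $2.846\log_2 n$, or $1.423\,\alpha(G)$. To state the result for general $p$, we write
\[
q=1-p,\qquad S=p^2+q^2,\qquad K=p^4+4p^2q^2+q^4,
\]
and $u=-\log q$, $v=-\log S$, $w=-\log K$, with natural logarithms. Let $p_0=0.3119\ldots$ be the real root of $4x^3-7x^2+5x-1$. For $p_0\le p\le1/2$ we put
\[
\beta=\sqrt{u-2v+w},\quad \gamma=\sqrt{4u-4v+w},\quad
\xi=\frac{u-(\gamma-\beta)^2}{2},\quad \theta=\frac{\beta}{\gamma}.
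\]
At $p=1/2$ we have $\xi=(\log 2)/(1+\sigma)$ and $\theta=1/\sigma$, so the next theorem contains Theorem \ref{t:half}.

\begin{theorem}\label{t:main}
For every constant $p$ with $p_0\le p\le 1/2$ there is a constant $C$ such that a random graph $G$ in $G(n,p)$ a.a.s.\ satisfies
\[
\left|\tau(G)-\left(n-\frac{\log n-\theta\log\log n}{\xi}\right)\right|\le C.
\]
\end{theorem}

The value $p_0$ was found by Bohman and Hofstad \cite{bh}, whose work is the closest to ours. They proved that a.a.s.\ $\tau(G)=n-\alpha(G)$ for constant $p<p_0$. For $p_0\le p<1/2$ they proved $n-\tau(G)=O(\alpha(G))$, and for $p_0<p<1/2$ they proved $n-\tau(G)\ge(1+c_p)\alpha(G)$ with $c_p>0$. Their first result and Theorem \ref{t:main} together determine $\tau(G)$ up to an additive constant for every constant $p\le 1/2$. For larger $p$ we obtain the order of $n-\tau(G)$.

\begin{theorem}\label{t:all}
For every constant $0<p<1$, a random graph $G$ in $G(n,p)$ a.a.s.\ satisfies $\tau(G)=n-\Theta(\log n)$.
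\end{theorem}

For sparse random graphs, Alon \cite{alon} proved $n-\tau(G)=\Theta(\log(np)/p)$ when $2/n\le p\le c$ for a small constant $c$. Bohman and Hofstad \cite{bh} proved equality in (\ref{star}) for $p=n^{-a}$ with $0<a<1/3$ fixed. We prove the asymptotic formula proposed in \cite[Conjecture 2]{cp}.

\begin{theorem}\label{t:sparse}
If $p\to0$ and $np\to\infty$, then a random graph $G$ in $G(n,p)$ a.a.s.\ satisfies $\tau(G)=n-(2+o(1))\log(np)/p$.
\end{theorem}

The {\it strong bipartition number} $\tau'(G)$, introduced in \cite{cp}, is the smallest size of a decomposition without stars, or $\infty$ if there is none. Chung and Peng showed that a.a.s.\ $\tau'(G)\ge1.0001n$ for constant $p\le1/2$ and asked for a better bound. We will show that $\tau'(G)/n$ tends to infinity in probability for every constant $0<p<1$.

As in \cite{cp,alon,bh}, we pass to an induced subgraph that is decomposed without stars, and we fix the smaller sides of its complete bipartite graphs. Bohman and Hofstad observed that sides of size two are responsible for the threshold $p_0$. Our main step is to show that no family of sides does substantially better than a family of disjoint pairs. The matching construction uses the second moment method, following \cite{abh,bh}.

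Section \ref{s2} collects the tools and the numerical inequalities. In Section \ref{s3} we count the ways to cover edges using sides of size two or three. Section \ref{s4} combines these counts to bound the probability of a decomposition with prescribed sides. Section \ref{s5} treats the strong bipartition number and proves Theorem \ref{t:all}; it does not depend on Sections \ref{s3} and \ref{s4}. Theorems \ref{t:main} and \ref{t:sparse} are proved in Sections \ref{s6} and \ref{s7}, and Section \ref{s8} lists some open problems.

\section{Preliminaries}\label{s2}
We write $K_{A,B}$ for the complete bipartite graph with sides $A$ and $B$, and we call $A$ its {\it base}. A graph $G$ is {\it decomposable over} a family $\A$ of vertex sets if $E(G)=\bigsqcup_{A\in\A}E(K_{A,B_A})$ for some sets $B_A$, which may be empty. A family is {\it admissible} if no member contains another and the union of any $j\ge1$ members has at least $j+1$ elements. The members of an admissible family have size at least two, and its $2$-sets form a forest.

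The letter $c$ denotes a positive constant that may change from line to line. Except in Section \ref{s7}, $p$ is fixed and all constants may depend on it.

We will use the following known results.

\begin{theorem}[\cite{lovasz}]\label{t:lovasz}
If the union of any $j\ge1$ members of a finite family $\A$ has at least $j+1$ elements, then there are distinct $2$-sets $e_A\subseteq A$, for $A\in\A$, that form a forest.
\end{theorem}

\begin{theorem}[\cite{mcd}]\label{t:mcd}
If $X$ is a function of $N$ independent trials, and changing one trial changes $X$ by at most $\Delta$, then $\Pr(X\le\E X-\lambda)\le e^{-2\lambda^2/(N\Delta^2)}$ for all $\lambda>0$.
\end{theorem}

\begin{theorem}[\cite{be,frieze}]\label{t:alpha}
Let $G\in G(n,p)$. If $p$ is constant, then a.a.s.\ $\alpha(G)=\frac2u(\log n-\log\log n)+O(1)$. If $p\to0$ and $np\to\infty$, then a.a.s.\ $\alpha(G)=(2+o(1))\log(np)/p$.
\end{theorem}

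We also need a generalized Cauchy--Schwarz inequality \cite{finner}. Let $f_1,\dots,f_t$ be nonnegative functions of variables with finite ranges, and suppose each variable occurs in exactly two of the functions. Then
\begin{equation}\label{cs}
\sum\prod_i f_i\le\prod_i\Big(\sum f_i^2\Big)^{1/2},
\end{equation}
where each sum runs over the variables that occur in its summand.

For $U\subseteq V(G)$ let $d(U)=|U|-\tau(G[U])$. The edges outside $G[U]$ can be partitioned into at most $n-|U|$ stars, so
\begin{equation}\label{maxd}
n-\tau(G)=\max_U d(U).
\end{equation}
The following lemma refines the removal of stars in \cite{cp,alon,bh}.

\begin{lemma}\label{l:red}
Let $\rho\ge0$, and let $U$ be a smallest set maximizing $d(U)-\rho|U|$. Then $G[U]$ has a decomposition into $\tau(G[U])$ graphs $K_{A_i,B_i}$ with $|A_i|\le|B_i|$ whose bases are distinct and form an admissible family. Every nonempty $X\subseteq U$ contains fewer than $(1-\rho)|X|$ of the bases.
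\end{lemma}

\pf Among the smallest decompositions, take one that minimizes $\sum|A_i|$. Then $|A_i|\le|B_i|$. Suppose $A_i\subseteq A_j$ with $i\ne j$. Then $B_i\cap B_j=\emptyset$, and we can replace the two graphs by $K_{A_i,B_i\cup B_j}$ and $K_{A_j\setminus A_i,B_j}$, a contradiction. If a nonempty set $X$ contains $j$ bases, then $d(U\setminus X)\ge d(U)-|X|+j$. The choice of $U$ gives $j<(1-\rho)|X|$. In particular $j<|X|$, so the family is admissible. \done

In any decomposition of an $m$-vertex graph with $|A_i|\le|B_i|$ for all $i$, we have
\begin{equation}\label{squares}
\sum_i|A_i|^2\le\sum_i|A_i||B_i|\le m^2.
\end{equation}

For the rest of this section, and in Sections \ref{s3} and \ref{s4}, we assume $p_0\le p\le1/2$. Put $\delta=1/2-p$, so that $0\le\delta\le0.19$. Let $\phi$ be the positive root of $\phi^2=q\phi+p^2$, and let
\[
M=0.777,\qquad \Lambda=0.9936,\qquad D=1+(p/0.78)^3 .
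\]

\begin{lemma}\label{l:num}
The following inequalities hold.
\begin{enumerate}
\item[(i)] $1/2\le S\le0.573$, $K\ge3/8$, $K\ge S^2$, and $0.732\le K/S\le3/4$.
\item[(ii)] $0.8\le\phi\le0.8091$ and $q\phi\le S\le\phi^2$.
\item[(iii)] $q^3+2p^2q\le0.462$ and $p^3+2pq^2\le0.462$.
\item[(iv)] $q+p^2\sqrt{S/K}\le0.7887+\delta/10$ and $q+p^3/0.736^2\le0.731+\delta/10$.
\item[(v)] $D^2K\le M^2$ and $DM\le\Lambda^2$.
\end{enumerate}
\end{lemma}

\pf We work on the interval $0.31\le p\le0.5$. Part (i) follows from
\[
S=\tfrac12+2\delta^2,\qquad K=\tfrac38+\delta^2+6\delta^4=S^2+2p^2q^2,\qquad \frac KS=\frac{3S}2+\frac1{2S}-1.
\]
At $x=0.8$ the expression $x^2-qx-p^2$ equals $-(p-0.4)^2$. At $x=0.8091$ it is concave in $p$ and positive at both ends of the interval. Together with $q\le\phi\le q+p^2/q$, this gives (ii). For (iii), the function $(1-x)^3+2x^2(1-x)$ decreases on $[0,1]$ and is less than $0.462$ at $x=0.31$.

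Since $K-(\frac34-\delta^2)S=8\delta^4$, we have $\sqrt{S/K}\le(\frac34-\delta^2)^{-1/2}\le1.1548+\delta^2$, the last step by convexity in $\delta^2$. As $p^2\delta\le1/54$, we get
\[
p^2\sqrt{S/K}\le1.1548\left(\tfrac14-\delta+0.19\delta\right)+\delta/54\le0.2887-0.9\delta .
\]
This is the first half of (iv). The second half, and the bound $D\le1.2635-\delta$, hold at both ends of the interval and hence throughout by convexity. Finally $\sqrt K\le0.6124+0.2\delta$. So $D\sqrt K\le0.6124\cdot1.2635<M$, and also $DM\le1.2635M<\Lambda^2$. \done

The exponent in our probability estimates will be the quadratic form
\[
W(a,b,g)=wa^2+2vab+ub^2-2ag\log M-2bg\log\phi-g^2\log\Lambda .
\]
Put $\ell_1=\gamma-\beta$ and $\ell_2=2\beta-\gamma$. We have $\gamma^2=\log(S^4/(q^4K))>0$, and $4\beta^2-\gamma^2=\log(S^4/K^3)>0$ by Lemma \ref{l:num}(i). Hence $\beta$ and $\gamma$ are real and $\ell_2>0$. Also $\gamma^2-\beta^2=\log(S^2/q^3)$ and $S^2-q^3=p(4p^3-7p^2+5p-1)$. Hence $\ell_1\ge0$, with equality only at $p=p_0$. By checking $(a,b)=(0,1),(1,-1),(1,-2)$ we obtain the identity
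\begin{equation}\label{ident}
W(a,b,0)=2\xi(a+b)(2a+b)+(\ell_1b-\ell_2a)^2 .
\end{equation}
Equivalently,
\begin{equation}\label{uvw}
u=2\xi+\ell_1^2,\qquad v=3\xi-\ell_1\ell_2,\qquad w=4\xi+\ell_2^2 .
\end{equation}
In particular $0<\xi<w/4<1/4$. Since $w\le2v$, we also have $\ell_1\ell_2=3\xi-v<\xi$.

\begin{lemma}\label{l:quad}
For $a,b,g\ge0$, put $k=a+b$ and $m=2a+b+g$. Then
\[
W(a,b,g)\ge2\xi km+c(k-\theta m)^2+cgm .
\]
\end{lemma}

\pf Let $\eta=0.08$. By (\ref{ident}),
\[
W(a,b,g)-2\xi km=(\ell_1b-\ell_2a-\eta g)^2+g(2c_1a+2c_2b+c_3g),
\]
where
\[
c_1=-\log M-\xi-\eta\ell_2,\qquad c_2=-\log\phi-\xi+\eta\ell_1,\qquad c_3=-\log\Lambda-\eta^2 .
\]
Since $\gamma(k-\theta m)=\ell_1b-\ell_2a-\beta g$, it is enough to show that $c_1,c_2,c_3>0$. We have $c_3>0$ because $\Lambda=1-\eta^2$. We have $c_1>0$ because
\[
\xi+\eta\ell_2=w/4-\ell_2^2/4+\eta\ell_2\le\tfrac14\log\tfrac83+\eta^2<0.252<-\log M .
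\]

Let $\nu=\log(S/(q\phi))$. By (\ref{uvw}) and $\gamma=2\ell_1+\ell_2$, we have $c_2=\nu+\ell_1^2-(\gamma-\eta)\ell_1$. So it suffices to prove $\nu>0$ and $\gamma<2\sqrt\nu+\eta$. Put $z=p^2/\phi^2=1-q/\phi$. Then $0<z\le(1-z)^2$, so $z<0.382$. Moreover $S/\phi^2=1-z+z^2$ and $K/\phi^4=1-z^2+z^4$. Using $\log(1+x)\ge2x/(2+x)$ for $x\ge0$, we get
\[
\nu=\log\Big(1+\frac{z^2}{1-z}\Big)\ge\frac{z^2}{1-z+z^2/2}>0 .
\]
Also $\gamma^2-4\nu=\log(\phi^4/K)\le\log(1+z^2)\le z^2$. Therefore
\[
\gamma-2\sqrt\nu\le\frac{z^2}{4\sqrt\nu}\le\frac14\sqrt{z^2-z^3+z^4/2}.
\]
The right side increases with $z$ and is less than $0.0794$ at $z=0.382$. \done

\section{Edges covered by small bases}\label{s3}
The edges joining a fixed vertex to the bases opposite it form a union of disjoint bases. We therefore begin by counting packings. For a hypergraph $H$ on $t$ vertices, let $\pi(H)$ be the sum of $p^jq^{t-j}$ over all sets of pairwise disjoint edges, where $j$ is the number of vertices covered. We write $H-R$ for the result of deleting the vertices in $R$ and all edges that meet $R$.

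\begin{lemma}\label{l:pack}
Suppose $H$ has $t$ vertices and $r$ distinct edges, each of size two or three, and the edges of size two form a forest. Then $\pi(H)\le(S/\phi)^t(\phi^2/S)^r$.
\end{lemma}

\pf We use induction on $r$. Recall that $S/\phi\ge q\ge p$ and $\phi^2/S\ge1$. This settles $r=0$. An edge $A$ that meets no other edge contributes a factor $p^{|A|}+q^{|A|}\le(S/\phi)^{|A|}\phi^2/S$, so we may assume there is no such edge.

Suppose a vertex $x$ lies in exactly one edge $A$. Then $\pi(H)=q\,\pi(H-x)+p^{|A|}\pi(H-A)$, and $H-A$ has at most $r-2$ edges. The ratio of $\pi(H)$ to the claimed bound is thus at most $q/\phi+p^2/\phi^2=1$.

Otherwise $H$ is not a forest, so it has an edge $A$ of size three. Each vertex of $A$ lies in another edge, so $A$ meets at least two other edges. Splitting according to whether $A$ is used, we see that the ratio is at most $S/\phi^2+p^3/\phi^3$. This is at most $1$ because $\phi^2-S=qp^2/\phi$. \done

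We will need bounds that improve by a fixed factor for each deleted vertex. If $R$ meets $j$ edges of $H$, then Lemma \ref{l:pack} gives
\begin{equation}\label{packR}
\pi(H-R)\,(S/\phi)^{|R|}(\phi^2/S)^{j}\le S^{t-r}\phi^{2r-t}.
\end{equation}
Note that
\begin{equation}\label{caps}
\frac S\phi\Big(\frac{\phi^2}S\Big)^{1/2}=\sqrt S\ge2^{-1/2},\qquad
\frac S\phi\Big(\frac{\phi^2}S\Big)^{2/3}=(S\phi)^{1/3}\ge0.736 .
\end{equation}
In a tree $T$ on $t\ge3$ vertices, a set $R$ meets at least $\min\{|R|,t-1\}\ge\frac23|R|$ edges. Hence
\begin{equation}\label{treeR}
\pi(T-R)\,0.736^{|R|}\le S\phi^{t-2}.
\end{equation}

For a forest $F$ and $\omega\ge0$, define $\pi_\omega(F)=\sum_J\omega^{|J|}\pi(F-J)$, where $J$ ranges over the independent sets of $F$.

\begin{lemma}\label{l:row}
Let $(Z,Y)$ be either $(0.7887,\Lambda)$ or $(0.731,0.96)$, and suppose $q+\omega\le Z+\delta/10$. Then for every forest $F$ on $t\ge2$ vertices and every $R\subseteq V(F)$,
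\[
\pi_\omega(F-R)\,Z^{|R|/2}\le ZY^{t-2}.
\]
\end{lemma}

\pf Both pairs $(Z,Y)$ satisfy
\begin{equation}\label{ZY}
Z+\frac Z{4Y}\le Y^2,\qquad Z^2+\frac Z4-\frac{(Z-1/2)^2}2\le ZY .
\end{equation}
Let $\psi=q+\omega$ be the value of $\pi_\omega$ on a single vertex. By monotonicity we may assume $\psi=Z+\delta/10$. Then
\[
\omega=Z-\tfrac12-0.9\delta,\qquad \psi\le\sqrt Z\le Y,\qquad p\psi\le Z/2-0.68\delta .
\]
Because $\psi\le\sqrt Z\le Y$, it suffices to treat $R=\emptyset$, and in an induction on $t$ we may assume that $F$ is a tree.

For a star with $s$ edges, $\pi_\omega$ equals $z_s=q\psi^s+sp^2\psi^{s-1}+\omega q^s$. Thus $z_1=\psi-2\delta(1-\psi)\le Z$ and $z_{s+1}=\psi z_s+p^2\psi^s-\omega^2q^s$. By (\ref{ZY}),
\[
z_2\le(Z^2+0.08\delta)+\Big(\frac Z4-0.34\delta\Big)-\Big(\frac{(Z-1/2)^2}2-0.26\delta\Big)\le ZY .
\]
For $s\ge2$ we get inductively
\[
z_{s+1}\le Y^{s-2}(\psi ZY+p^2\psi^2)\le Y^{s-2}\Big(Z^2Y+0.1\delta+\frac{Z^2}4-0.24\delta\Big)\le ZY^s .
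\]

If $F$ is not a star, it has a vertex $x$ adjacent to $s\ge1$ leaves and to exactly one other vertex $y$, which is not a leaf. Deleting $x$ and its leaves gives a tree $F'$ on $t'\ge2$ vertices. We have $p\,\pi_\omega(F'-y)\le\frac12ZY^{t'-3}$, by induction if $t'\ge3$ and by $p\psi\le Z/2$ if $t'=2$. Splitting according to whether the edge $xy$ is used, we obtain
\[
\pi_\omega(F)\le z_s\pi_\omega(F')+p^2\psi^s\pi_\omega(F'-y)\le\Big(Z+\frac Z{4Y}\Big)Y^{s-1}\cdot ZY^{t'-2}.
\]
By (\ref{ZY}) this is at most $ZY^{t-2}$. \done

Now let $T$ and $T'$ be disjoint trees whose edges are bases. The edges between $T$ and $T'$ that these bases cover form a set of vertices of the Cartesian product $T\,\square\,T'$, and this set has a perfect matching. It is essential to count such sets rather than their matchings. For $R\subseteq V(T)\times V(T')$, let
\[
N(T,T',R)=\sum_Xp^{|X|}q^{|V(T)||V(T')|-|R|-|X|},
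\]
where $X$ ranges over the sets disjoint from $R$ that induce a subgraph of $T\,\square\,T'$ with a perfect matching. The empty set is included.

\begin{lemma}\label{l:prod}
If the trees $T$ and $T'$ have $t\ge2$ and $t'\ge2$ vertices, then for all $R$,
\[
N(T,T',R)\,0.78^{|R|}\le KM^{t+t'-4}\Lambda^{(t-2)(t'-2)}.
\]
\end{lemma}

\pf Assume $t\le t'$. We index rows by $T$ and columns by $T'$. Fix a leaf $x_0$ of $T$. Give the value $\sqrt S$ to each position in row $x_0$ and the value $\sqrt{K/S}$ to every other position. Let $\mu_0(R)$ be the product of the values over $R$. We will prove by induction on $t$ that
\begin{equation}\label{prodind}
N(T,T',R)\,\mu_0(R)\le K(K/S)^{t'-2}\big(0.7887\Lambda^{t'-2}\big)^{t-2}.
\end{equation}
The lemma follows by taking the geometric mean of (\ref{prodind}) for two different leaves $x_0$. Indeed, each position then has value at least $K^{1/4}>0.78$, and $(3/4)^{t'-2}\,0.7887^{t-2}\le M^{t+t'-4}$ because $t\le t'$.

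Let $t=2$. Call a column full, half or void if it has two, one or no positions outside $R$. Each $X$ has a perfect matching that uses no edge of $T'$ in both rows, since two such edges can be replaced by two edges within columns. The edges of $T'$ used by this matching form a set $F$ of disjoint paths, and the two rows alternate along each path. So a path can be placed in at most two ways, and in at most one way if it ends in a half column. Charging $\sqrt2$ to each end in a full column, we get
\[
N(T,T',R)\le\sum_{F\subseteq E(T')}\ \prod_{y\in V(T')}f_y(\deg_Fy).
\]
Here $(f_y(0),f_y(1),f_y(2))$ is $(S,\sqrt2pq,p^2)$, $(q,p,0)$ or $(1,0,0)$ according as $y$ is full, half or void, and $f_y(i)=0$ for $i>2$.

We apply (\ref{cs}), with one binary variable for each edge of $T'$. Let $j\ge1$ be the degree of $y$ in $T'$, and let $\kappa=K/S^2=1+2p^2q^2/S^2$. Since $S\le2q^2$, the sum $\sum_i\binom jif_y(i)^2$ in the three cases is
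\begin{align*}
S^2+2jp^2q^2+\tbinom j2p^4&\le S^2\kappa^j,\\
q^2+jp^2\le S\kappa^{j-1}&=(S/K)\,S^2\kappa^j,\\
1\le\kappa^{j-1}&=(1/K)\,S^2\kappa^j .
\end{align*}
A half column contributes at most $\sqrt{K/S}$ to $\mu_0(R)$, and a void column contributes $\sqrt K$. Hence $N(T,T',R)\mu_0(R)\le S^{t'}\kappa^{t'-1}=K(K/S)^{t'-2}$, as required.

Let $t\ge3$. Take a leaf $x\ne x_0$ of $T$, with neighbor $x'$; note that $x'\ne x_0$. For each $X$, choose a perfect matching with as few edges between rows $x$ and $x'$ as possible. The columns of these edges form an independent set $J$ of $T'$. Let $R_x$ be the set of columns in which $R$ meets row $x$, and let $R'$ be the part of $R$ outside that row. Then
\[
N(T,T',R)\le\sum_Jp^{2|J|}\,\pi(T'-R_x-J)\,N\big(T-x,T',R'\cup(\{x'\}\times J)\big),
\]
where $J$ is independent and $\{x,x'\}\times J$ avoids $R$. The induction hypothesis supplies a factor $(S/K)^{|J|/2}$. So adding row $x$ multiplies the bound by at most $\pi_\omega(T'-R_x)(K/S)^{|R_x|/2}$, where $\omega=p^2\sqrt{S/K}$. By Lemmas \ref{l:num} and \ref{l:row}, this is at most $0.7887\Lambda^{t'-2}$. \done

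\section{Decompositions over a given family}\label{s4}
In this section we prove our main estimate.

\begin{theorem}\label{t:key}
Let $p_0\le p\le1/2$. There are constants $c,\epsilon>0$ with the following property. Let $\A$ be an admissible family of $m-k$ subsets of an $m$-set $V$, of which $h$ have size at least three. Suppose that each tree formed by the $2$-sets of $\A$ has at most $\epsilon m$ vertices. Then the probability $\Pi(\A)$ that $G(m,p)$ on $V$ is decomposable over $\A$ satisfies
\[
\log\Pi(\A)\le-\xi km-c(k-\theta m)^2-chm+O(m),
\]
uniformly in $\A$.
\end{theorem}

We first replace the large sets by triples. Take the forest $\{e_A\}$ given by Theorem \ref{t:lovasz}. If $|A|\ge4$, then at least two triples lie between $e_A$ and $A$, while any triple contains at most two edges of the forest. By Hall's theorem we can replace these sets $A$ by distinct such triples. None of the new triples belongs to $\A$, since no member of $\A$ contains another. We obtain a hypergraph $H$ on $V$ with $m-k$ distinct edges of size two or three. Its edges still contain the sets $e_A$, so each component of $H$ has fewer edges than vertices.

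It follows that each component without $2$-sets has a vertex of degree at most two. Choose one such vertex from each of these components, including the isolated vertices. Let $I$ be the set of chosen vertices, and put $b=|I|$ and $t=m-b$.

We partition $V\setminus I$ into {\it pieces} $P_1,P_2,\ldots$. The first pieces are the {\it trees}, by which we now mean the nontrivial components of the forest of $2$-sets. A tree {\it owns} its edges. Call a vertex used if it lies in $I$ or in a piece already formed. As long as some triple has both used and unused vertices, we make its unused vertices a new piece, which owns that triple. We call this a {\it $1$-piece} or a {\it $2$-piece} according to its size.

We process the triples that meet $I$ first. A component has at most two of them and they are distinct, so each gets an owner. At the end every vertex is used, by connectivity. The triples without an owner are called {\it spare}. Thus each triple has at most one vertex in $I$, and a spare triple has none.

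Let $(a_P,g_P)$ be $(1,|P|-2)$ if $P$ is a tree or a $2$-piece, and $(0,1)$ if $P$ is a $1$-piece. Then $P$ has $2a_P+g_P$ vertices and owns $a_P+g_P$ edges. Let $s$ be the number of spare triples, and put
\[
a=\sum_Pa_P-s,\qquad g=\sum_Pg_P+2s .
\]
Then $t=2a+g$, and $H$ has $a+g$ edges. Hence $k=a+b$ and $m=2a+b+g$. Also $a\ge0$, because $k$ is at least the number of components of $H$, which is at least $b$.

A {\it cell} is a $2$-subset of $V$. A {\it tile} is a pair $(A,x)$ with $A\in E(H)$ and $x\notin A$. It {\it covers} the cells $\{x,y\}$ with $y\in A$, except that a cell contained in $I$ is omitted. We distribute the cells and tiles among {\it blocks}, in the following order.
\begin{enumerate}
\item One block consists of the cells inside $I$. It has no tiles.
\item For each $x\in I$, a {\it row block} consists of the cells $\{x,y\}$ with $y\notin I$. Its tiles are all tiles $(A,x)$.
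\item For $i\le j$, the block $P_iP_j$ consists of the cells with one end in $P_i$ and the other in $P_j$. Its tiles are the $(A,x)$ for which one of the two pieces owns $A$ and the other contains $x$. These blocks are listed by increasing $i+j$.
\item Each tile $(A,x)$ with $A$ spare and $x\notin I$ has a {\it spare block} of its own, with no cells.
\end{enumerate}
Every tile covers only cells of its own block and of earlier blocks.

A {\it state} of a block is a set of its tiles that cover disjoint sets of cells and satisfy the following condition:
\begin{quote}
$(*)$ If $A$ is a triple and $\{x,y\}\in E(H)$, then $(A,x)$ and $(A,y)$ are not both present.
\end{quote}
When $P$ and $P'$ are both trees, we identify states of $PP'$ that cover the same cells. We write $[\chi]$ for the set of cells covered by a state $\chi$.

Finally we give each cell a {\it capacity}. Cells inside $I$ have capacity $q$, and cells disjoint from $I$ have capacity $0.78$. A cell $\{x,y\}$ with $x\in I$ and $y\notin I$ has capacity $0.736$ if $y$ lies in a tree with at least three vertices, and $2^{-1/2}$ otherwise. Let $\mu(R)$ be the product of the capacities of the cells in $R$. We say that a number $N$ {\it bounds} a block with cell set $Q$ if, for every $R\subseteq Q$,
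\begin{equation}\label{bounds}
\mu(R)\sum_{\chi:\,[\chi]\cap R=\emptyset}\frac{p^{|[\chi]|}\,q^{|Q\setminus(R\cup[\chi])|}}{\mu([\chi]\setminus Q)}\le N .
\end{equation}

\begin{lemma}\label{l:elim}
If $N_i$ bounds the $i$-th block for every $i$, then $\Pi(\A)\le\prod_iN_i$.
\end{lemma}

\pf Let $G$ be decomposable over $\A$. If $|A|\ge3$ and $B_A$ contains a $2$-set $e\in\A$, we move the edges between $A$ and $e$ to the graph with base $e$. We repeat this as long as possible. Then for each $A\in\A$ and $x\in B_A$, we take the tile formed by $x$ and the edge of $H$ that corresponds to $A$. This gives a state of every block, and these states cover disjoint sets of cells. The states determine $G$. If they cover $j$ cells in total, then $G$ has at least $j$ edges. As $p\le q$, the probability of $G$ is at most $p^jq^{\binom m2-j}$.

Let $Q_i$ be the cell set of the $i$-th block. For $R\subseteq Q_1\cup\dots\cup Q_i$, let $\Sigma_i(R)$ be the total weight of all choices of states of the first $i$ blocks that are pairwise disjoint and avoid $R$. In this weight, each cell of these blocks outside $R$ contributes a factor $p$ if it is covered and $q$ otherwise. Summing over the states $\chi$ of the $i$-th block that avoid $R$, we have
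\[
\Sigma_i(R)=\sum_\chi p^{|[\chi]|}q^{|Q_i\setminus(R\cup[\chi])|}\,\Sigma_{i-1}\big((R\cup[\chi])\setminus Q_i\big).
\]
By (\ref{bounds}) and induction, $\mu(R)\Sigma_i(R)\le N_1\cdots N_i$. Taking the last block and $R=\emptyset$ proves the lemma. \done

\begin{lemma}\label{l:blocks}
The first block is bounded by $q^{\binom b2}$, each row block by $S^a\phi^g$, each spare block by $D$, and each block $PP$ by $1$. For $P\ne P'$, the block $PP'$ is bounded by
\[
K^{a_Pa_{P'}}M^{a_Pg_{P'}+g_Pa_{P'}}\Lambda^{g_Pg_{P'}} .
\]
If $P$ is a $2$-piece, this last bound may be multiplied by $0.9999^{|P'|}$.
\end{lemma}

\pf The claims for the first block and the spare blocks are immediate. The states of a block $PP$ cover distinct subsets of that block, so $1$ bounds it.

A state of a row block is a packing in the hypergraph with vertex set $V\setminus I$ and edges $A\setminus I$, for $A\in E(H)$. These edges are distinct. The $2$-sets among them form a forest, since at most two new $2$-sets arise in a component, and only in a component that had none. A set $R$ of vertices meets at least $\frac12|R\cap P|$ of the edges owned by $P$, and at least $\frac23|R\cap P|$ of them if $|P|\ge3$. So (\ref{packR}) and (\ref{caps}) give the bound $S^a\phi^g$.

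Now let $P\ne P'$, and put $\omega=p^3/0.736^2$. By Lemma \ref{l:num}(iv), Lemma \ref{l:row} applies to $\omega$ with $(Z,Y)=(0.731,0.96)$, and $q+\omega\le3/4$. A tile whose triple is owned by a $2$-piece has one cell outside its block. It contributes a factor of at most $\sqrt2p^3$ to (\ref{bounds}). A tile whose triple is owned by a $1$-piece has two cells outside its block, and at most one of them meets $I$. It contributes at most $\sqrt2p^3/0.78\le\omega$. We consider the following cases.

\begin{description}
\item[Case 1:] $P$ and $P'$ are trees.

This is Lemma \ref{l:prod}.

\item[Case 2:] $P$ is a $2$-piece and $|P'|=2$.

The block has four cells. Let $\vartheta=\sqrt2p\le2^{-1/2}$, and first take $R=\emptyset$. If $P'$ is a tree, then by $(*)$ the left side of (\ref{bounds}) is at most $S^2+2p^2q^2\vartheta$. If $P'$ is a $2$-piece, it is at most $q^4+4p^2q^2\vartheta+2p^4\vartheta^2$. Both are at most $K-2p^2q^2(1-\vartheta)\le K-0.026$. For $|R|=1,2,3,4$, the left side is at most
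\[
0.78(q^3+2p^2q),\qquad0.78^2S,\qquad0.78^3q,\qquad0.78^4,
\]
respectively. Each of these is less than $0.371$. As $K\ge3/8$, the block is bounded by $0.99K$.

\item[Case 3:] $P=\{x,x'\}$ is a $2$-piece and $P'$ is a tree $T$ with at least three vertices.

By $(*)$, the vertices $y\in T$ used with the triple of $P$ form an independent set $J$. Each such tile contributes at most $p^3/0.736$. Let $R_x=\{y:\{x,y\}\in R\}$, and define $R_{x'}$ in the same way. Then $J$ avoids $R_x\cup R_{x'}$. By (\ref{treeR}) and Lemma \ref{l:row}, the sum in (\ref{bounds}) is at most
\begin{align*}
\sum_J\Big(\frac{p^3}{0.736}\Big)^{|J|}&\pi(T-R_x-J)\,\pi(T-R_{x'}-J)\\
&\le S\phi^{g_{P'}}\,0.736^{-|R_x|}\,\pi_\omega(T-R_{x'})\\
&\le0.731\,S\,(0.96\phi)^{g_{P'}}\,0.736^{-|R_x|}\,0.731^{-|R_{x'}|/2}.
\end{align*}
Exchange $x$ and $x'$ and take the geometric mean of the two estimates. Since $0.736\sqrt{0.731}>0.78^2$, the block is bounded by
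\[
0.731\,S\,(0.96\phi)^{g_{P'}}\le0.999K\,(0.9997M)^{g_{P'}}.
\]

\item[Case 4:] One of the two pieces is a $1$-piece.

If the other piece is a tree $T$, then $(*)$ and Lemma \ref{l:row} give the bound $0.731\cdot0.96^{g_T}\le M\Lambda^{g_T}$. If it is a $2$-piece, we get the bound
\[
\max\{(q+\omega)^2+\sqrt2p^3,\ 0.78(q+\omega),\ 0.78^2\}\le0.74<0.9999M.
\]
If it is a $1$-piece, we get $\max\{q+2\omega,\,0.78\}\le q+0.93p<\Lambda$.
\end{description}
This covers all pairs of pieces. \done

\noindent{\bf Proof of Theorem \ref{t:key}:} Let $h_2$ be the number of $2$-pieces. There are at most $st$ spare blocks. Lemmas \ref{l:elim} and \ref{l:blocks} give
\begin{align*}
\log\Pi(\A)\le{}&-u\binom b2-vab+bg\log\phi+st\log D-ch_2(t-2)\\
&-\frac12W(a+s,0,g-2s)+\frac12\sum_PW(a_P,0,g_P).
\end{align*}
The last sum is at most $O(m)+\sum_Pg_P^2\le O(m)+\epsilon gm$. For $0\le x\le s$, both $a+x$ and $g-2x$ are nonnegative. So Lemma \ref{l:num}(v) gives
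\[
\frac12\,\frac{d}{dx}W(a+x,0,g-2x)=(a+x)\log\frac{M^2}K+(g-2x)\log\frac{\Lambda^2}M\ge t\log D .
\]
Integrating over $[0,s]$, we obtain
\[
\log\Pi(\A)\le-\tfrac12W(a,b,g)-ch_2t+\epsilon gm+O(m).
\]
If $\epsilon$ is small enough, Lemma \ref{l:quad} now gives
\begin{equation}\label{almost}
\log\Pi(\A)\le-\xi km-c(k-\theta m)^2-cgm-ch_2t+O(m).
\end{equation}
Each triple is spare or is owned by a $1$-piece or a $2$-piece, so $h\le g+h_2$.

Suppose $p>p_0$, so that $\theta<1$. If $t\ge(1-\theta)m/2$, then $h_2t\ge ch_2m$. Otherwise $k\ge b=m-t$ gives $(k-\theta m)^2\ge cm^2\ge ch_2m$. In both cases the theorem follows from (\ref{almost}).

Suppose $p=p_0$, and let $\lambda=p/q<1$. Then $1+\lambda^2=q^{-1/2}=e^{\xi}$. Summing over all choices of the sets $B_A$, we get
\[
\Pi(\A)\le q^{\binom m2}\prod_{A\in\A}(1+\lambda^{|A|})^m\le\exp(-\xi km-chm+O(m)).
\]
The theorem follows by averaging the logarithm of this bound with (\ref{almost}). \done

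\section{The strong bipartition number is superlinear}\label{s5}
In this section $p$ is any constant in $(0,1)$. We find uncovered edges by the device of \cite[Section 4]{cp}. The new ingredient is a pigeonhole choice of the boundary between short and long bases.

\begin{theorem}\label{t:strong}
For all constants $0<p<1$ and $C\ge1$ there is a constant $c>0$ such that, for all large $m$,
\[
\Pr\big(\tau'(G(m,p))\le Cm\big)\le e^{-cm^2}.
\]
\end{theorem}

\pf Consider a decomposition into $r\le Cm$ graphs $K_{A_i,B_i}$ with $2\le|A_i|\le|B_i|$. By (\ref{squares}), $\sum|A_i|\le\sqrt C\,m^{3/2}$. So there are $e^{o(m^2)}$ choices for the sequence of bases, and it suffices to prove the bound for one fixed sequence.

Define $\zeta>0$ by $q^{4\zeta}=p^{1/4}$. Let $s_0$ be a large constant, and choose $s_1$ with $\zeta\sum_{s=s_0}^{s_1}\frac1{s+1}>C$. Let $f(s)$ be the total size of the bases that have size at most $s$. Then $\sum_{s\ge1}\frac{f(s)}{s(s+1)}=r\le Cm$. Hence $f(s)\le\zeta sm$ for some $s$ with $s_0\le s\le s_1$. Fix this $s$, and put
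\[
\rho=p^{1+s/4}/30,\qquad\Delta=\zeta s^2/\rho .
\]
Call a base {\it long} if its size exceeds $s$, and {\it short} otherwise. A short base is {\it heavy} if one of its vertices lies in more than $\Delta$ short bases, and {\it light} otherwise.

At most $\rho m/s$ vertices lie in more than $\Delta$ short bases. Bases with a common vertex have disjoint sets $B_i$, so the short bases through one vertex cover at most $sm$ edges. Hence the heavy bases cover at most $\rho m^2$ edges.

Summing over the sets $B_i$, we see that the probability that the long bases cover at least $\rho m^2$ edges is at most
\[
p^{\rho m^2/2}\prod_{A_i\ {\rm long}}(1+p^{|A_i|/2})^m\le\exp\Big(-m^2\Big(\frac\rho2\log\frac1p-Cp^{s/2}\Big)\Big).
\]
This is at most $e^{-cm^2}$ if $s_0$ is large enough.

Let $U$ be the set of vertices that lie in at most $2\zeta s$ short bases. Then $|U|\ge m/2$. For $x\in U$, form a set $\Gamma(x)$ by taking one vertex other than $x$ from each light base containing $x$. Let $X$ count the edges $xy$ inside $U$ such that $y$ is neither in nor adjacent to $\Gamma(x)$, and $x$ is neither in nor adjacent to $\Gamma(y)$. No light base can cover such an edge.

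All but $O(m)$ pairs in $U$ are counted with probability at least $pq^{4\zeta s}=30\rho$, so $\E X\ge3\rho m^2$ for large $m$. A vertex lies in at most $s\Delta$ of the sets $\Gamma(x)$, so changing one pair changes $X$ by at most $2s\Delta+1$. By Theorem \ref{t:mcd}, $X>2\rho m^2$ with probability at least $1-e^{-cm^2}$. Thus, outside events of total probability at most $2e^{-cm^2}$, the heavy and long bases cannot cover all of these edges. Since $s\le s_1$, the constant $c$ does not depend on the sequence. \done

\noindent{\bf Proof of Theorem \ref{t:all}:} Let $U_0$ be a smallest set with $d(U_0)=n-\tau(G)$. By Lemma \ref{l:red} with $\rho=0$, we have $\tau'(G[U_0])\le|U_0|$. By Theorem \ref{t:strong}, for large $m$ the probability that some $m$-set has this property is at most $n^me^{-cm^2}$. So there is a constant $C_0$ such that a.a.s.
\begin{equation}\label{U0}
n-\tau(G)=d(U_0)\le|U_0|\le C_0\log n .
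\end{equation}
The bound in the other direction follows from (\ref{star}) and Theorem \ref{t:alpha}. \done

\section{Proof of Theorem \ref{t:main}}\label{s6}
Let $p_0\le p\le1/2$, and put $L=\log n$ and $k_0=(L-\theta\log L)/\xi$. Below, $C$ is a large constant, $n$ is large in terms of $C$, and the other constants do not depend on $C$. The theorem follows from the next two lemmas.

\begin{lemma}\label{l:lower}
A.a.s.\ $n-\tau(G)\le k_0+O(1)$.
\end{lemma}

\pf Take $\epsilon$ from Theorem \ref{t:key} and apply Lemma \ref{l:red} with $\rho=1/(\epsilon L)$. We get a set $U$ and an admissible family $\A$. Put $m=|U|$ and $k=d(U)$, so that $|\A|=m-k$. Comparing $U$ with the set $U_0$ in (\ref{U0}), we see that a.a.s.\ $k\ge n-\tau(G)-C_0/\epsilon$. So it suffices to show that a.a.s.\ $k<k_0+C$.

Suppose $k\ge k_0+C$. Then $m\ge k\ge L$. If $2$-sets of $\A$ form a tree on $j$ vertices, then $j-1<(1-\rho)j$, so $j<\epsilon L\le\epsilon m$. Thus Theorem \ref{t:key} applies to $\A$. Let $c$ be the constant in that theorem.

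We count the possible pairs $(U,\A)$ with given $m$, $k$ and $h$. There are at most $(en/m)^m$ choices for $U$. With $j=m-k-h$, the $2$-sets can be chosen in at most $m^{2j}/j!\le m^{m-k}e^m$ ways. Fix $\zeta>0$ so small that an $m$-set has at most $e^{cm}$ subsets of size at most $\zeta m$. By (\ref{squares}), at most $\zeta^{-2}$ bases are larger than $\zeta m$. So the $h$ remaining bases can be chosen in at most $e^{chm+O(m)}$ ways.

By Theorem \ref{t:key}, the expected number of these pairs for which $G[U]$ is decomposable over $\A$ is at most
\[
\exp\big(mL-k\log m-\xi km-c(k-\theta m)^2+O(m)\big).
\]
We have $-(k-\theta m)\log m-c(k-\theta m)^2\le(\log m)^2/(4c)$. As $m\ge L$, the exponent is at most
\[
m\big(L-\theta\log L-\xi k+O(1)\big)\le m\big(-\xi C+O(1)\big)\le-m .
\]
Summing over $k$, $h$ and $m$ gives at most $\sum_{m\ge L}(m+1)^2e^{-m}=o(1)$. \done

\begin{lemma}\label{l:upper}
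A.a.s.\ $n-\tau(G)\ge k_0-O(1)$.
\end{lemma}

\pf For $p=p_0$ we have $\xi=u/2$ and $\theta=1$, and the lemma follows from (\ref{star}) and Theorem \ref{t:alpha}. So assume $p>p_0$. Then $\ell_1,\ell_2>0$ and $\ell_1+\ell_2=\beta$. Let
\[
a=\lfloor(k_0-C)\ell_1/\beta\rfloor,\quad b=\lfloor(k_0-C)\ell_2/\beta\rfloor,\quad k=a+b,\quad m=2a+b .
\]
Then $a,b=\Theta(L)$, $\ell_1b-\ell_2a=O(1)$, and $k=\theta m+O(1)$.

A {\it frame} is a set of $a$ pairs and $b$ singletons in $V(G)$, all disjoint. It is {\it valid} if the following three conditions hold.
\begin{enumerate}
\item No edge lies inside a pair or joins two singletons.
\item Each singleton is adjacent to both or neither of the vertices of each pair.
\item Between any two pairs there are no edges, or all four edges, or exactly two edges which share a vertex.
\end{enumerate}
The graph induced by a valid frame is decomposable over its $a$ pairs. By (\ref{maxd}), a valid frame gives $n-\tau(G)\ge k\ge k_0-C-2$.

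By (\ref{ident}), a frame is valid with probability
\[
\Pi=q^{a+\binom b2}S^{ab}K^{\binom a2}=\exp(-\xi km+O(m)).
\]
The number of frames is
\[
N=\frac{n!}{(n-m)!\,a!\,b!\,2^a}=\exp\big(mL-k\log L+O(m)\big)=\exp\big(\xi k_0m+O(m)\big).
\]
Hence $N\Pi=\exp(\xi Cm+O(m))$.

Call a valid frame {\it good} if the neighborhoods of any two of its pairs differ on more than $\sqrt m$ of its singletons. Given validity, each pair is joined to each singleton independently with probability $p^2/S$. By Theorem \ref{t:mcd}, a valid frame is therefore good with probability $1-o(1)$. Let $X$ be the number of good frames, so that $\E X=(1-o(1))N\Pi$. We will show that, uniformly over all $m$-sets $U$ and all graphs $G[U]$,
\begin{equation}\label{cond}
\E(X\mid G[U])\le(1+o(1))N\Pi .
\end{equation}
This gives $\E X^2\le(1+o(1))(\E X)^2$, and the lemma then follows from Chebyshev's inequality.

\medskip
\noindent{\bf Claim:} If a frame has $j\ge1$ vertices in $U$, then its conditional probability of being valid is at most $\Pi\exp(\xi kj-cj(m-j)+O(j))$.

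\noindent{\it Proof of the Claim:} Take two members of the frame, and let $x,y\in\{0,\frac12,1\}$ be the fractions of their vertices that lie in $U$. The requirement on the edges between them has probability $\kappa\in\{q,S,K\}$. We check that its conditional probability is at most $\kappa^{1-xy}$. This is clear if $xy$ is $0$ or $1$. For a pair and a singleton with $xy=\frac12$, it is at most $q\le S^{1/2}$. For two pairs with $xy=\frac12$, it is at most $\max\{S,pq\}\le K^{1/2}$. For two pairs with $xy=\frac14$, it is $q^3+2p^2q$ or $p^3+2pq^2$, and so it is at most $0.462<K^{3/4}$.

Let $U$ contain $b'$ singletons and $2a'$ paired vertices of the frame, so that $j=2a'+b'$. The requirements concern disjoint sets of cells, so the conditional probability of validity is at most $\Pi q^{-j}\exp(W(a',b',0)/2)$. Put
\[
F(a',b')=\tfrac12W(a',b',0)-\xi k(2a'+b').
\]
By (\ref{ident}), $F(a,b)=O(1)$. By (\ref{uvw}) and $\ell_1\ell_2<\xi$,
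\begin{align*}
F(a,0)&=\frac{ak\ell_2}{2\beta}(\ell_1\ell_2-4\xi)+O(m)\le-cm^2,\\
F(0,b)&=\frac{bk\ell_1}{2\beta}(\ell_1\ell_2-2\xi)+O(m)\le-cm^2 .
\end{align*}
Now write $a'=xa$ and $b'=yb$ with $x,y\in[0,1]$. Then
\begin{align*}
F(a',b')&=xyF(a,b)+x(1-y)F(a,0)+y(1-x)F(0,b)\\
&\qquad-\tfrac12wa^2x(1-x)-\tfrac12ub^2y(1-y)\\
&\le O(1)-cm^2(x+y)(2-x-y).
\end{align*}
Since $j\le m(x+y)$ and $m-j\le m(2-x-y)$, the claim follows.
\medskip

We now prove (\ref{cond}). The frames disjoint from $U$ contribute at most $N\Pi$. At most $N(m^2/n)^j$ frames have $j$ vertices in $U$. As $\xi k\le L$, the frames with $1\le j\le m-\sqrt m$ contribute at most
\[
N\Pi\sum_{j\ge1}\exp\big(j(2\log m-c\sqrt m+O(1))\big)=o(N\Pi).
\]

Finally let $i=m-j<\sqrt m$. There are at most $(mn)^i$ choices for the vertex set of the frame, $2^m$ for its set of singletons, and $m^i$ for the partners of its paired vertices outside $U$. If the frame is good, then the remaining pairs are determined by $G[U]$. Indeed, two paired vertices in $U$ are partners exactly when they have the same neighbors among the singletons in $U$. By the Claim, these frames contribute at most
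\[
\sum_{0\le i<\sqrt m}\exp\big(i(L-\xi k+2\log m-cm/2)+O(m)\big)\le e^{O(m)},
\]
because $L-\xi k=o(m)$. This is $o(N\Pi)$ when $C$ is large enough, which proves (\ref{cond}). \done

\section{Proof of Theorem \ref{t:sparse}}\label{s7}
The upper bound on $\tau(G)$ follows from (\ref{star}) and Theorem \ref{t:alpha}. For the lower bound we sharpen the first moment computation in \cite[Section 3]{bh}.

Fix $\epsilon>0$, and suppose $n-\tau(G)\ge m_0$, where $m_0=(2+\epsilon)\log(np)/p$. By Lemma \ref{l:red} with $\rho=0$, some set $U$ of size $m\ge m_0$ has $\tau'(G[U])\le m$. Note that $m_0p\to\infty$. Put $\lambda=p/q$ and
\[
\Sigma=\sum_{i,j\ge2}\binom mi\binom mj\lambda^{ij}.
\]
We have $ij\ge4+2(i-2)+2(j-2)$ and $\binom mi\le m^2\binom m{i-2}$. So for large $n$,
\[
\Sigma\le\lambda^4m^4(1+\lambda^2)^{2m}\le m\,(mp)^3e^{8p^2m}.
\]
The parts of a decomposition are distinct and edge-disjoint. Hence for a fixed $m$-set $U$,
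\[
\Pr\big(\tau'(G[U])\le m\big)\le q^{\binom m2}\sum_{r\le m}\frac{\Sigma^r}{r!}\le q^{\binom m2}\big(e\,(mp)^3e^{8p^2m}\big)^m=e^{-(1/2-o(1))pm^2},
\]
uniformly for $m\ge m_0$. There are at most $(en/m)^m\le(np)^m$ such sets, and $\log(np)\le pm/(2+\epsilon)$. So for large $n$, the probability that such a set $U$ exists is at most $\sum_{m\ge m_0}e^{-m}=o(1)$. \done

\section{Problems and remarks}\label{s8}
For $p>1/2$ we have found only the order of $n-\tau(G)$. The proof of Theorem \ref{t:key} uses $p\le q$ in several places, for instance when it replaces a large base by a triple.

\medskip
\noindent{\bf Problem 1:} For constant $p>1/2$, does $(n-\tau(G))/\log n$ converge in probability, and what is the limit?
\medskip

Theorem \ref{t:main} places $\tau(G)$ in an interval of bounded length, and we have not tried to make this interval short. Even one large base can change the count in Lemma \ref{l:lower} by a factor $e^{\Theta(m)}$, so our estimates do not identify the constant term. They also do not settle the question in \cite{bh} of whether $\tau(G)=n-\alpha(G)$ a.a.s.\ at $p=p_0$, although they show that the difference is bounded.

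\medskip
\noindent{\bf Problem 2:} For $G\in G(n,1/2)$, is $\tau(G)$ concentrated on two consecutive values?
\medskip

Theorem \ref{t:strong} shows that $\tau'(G)$ grows faster than $n$, but we do not know its order of growth.

\medskip
\noindent{\bf Problem 3:} Determine the order of $\tau'(G)$ for $G\in G(n,1/2)$.

\begin{thebibliography}{99}
\bibitem{alon} N.~Alon, Bipartite decomposition of random graphs, {\it J.~Combin.~Theory Ser.~B}, {\bf 113} (2015), 220--235.
\bibitem{abh} N.~Alon, T.~Bohman, and H.~Huang, More on the bipartite decomposition of random graphs, {\it J.~Graph Theory}, {\bf 84} (2017), 45--52.
\bibitem{bh} T.~Bohman and J.~Hofstad, A critical probability for biclique partition of $G_{n,p}$, arXiv:2206.13490.
\bibitem{be} B.~Bollob\'as and P.~Erd\H{o}s, Cliques in random graphs, {\it Math.~Proc.~Cambridge Philos.~Soc.}, {\bf 80} (1976), 419--427.
\bibitem{cp} F.~Chung and X.~Peng, Decomposition of random graphs into complete bipartite graphs, arXiv:1402.0860.
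\bibitem{finner} H.~Finner, A generalization of H\"older's inequality and some probability inequalities, {\it Ann.~Probab.}, {\bf 20} (1992), 1893--1901.
\bibitem{frieze} A.~M.~Frieze, On the independence number of random graphs, {\it Discrete Math.}, {\bf 81} (1990), 171--175.
\bibitem{gp} R.~L.~Graham and H.~O.~Pollak, On the addressing problem for loop switching, {\it Bell Syst.~Tech.~J.}, {\bf 50} (1971), 2495--2519.
\bibitem{krw} T.~Kratzke, B.~Reznick, and D.~West, Eigensharp graphs: decomposition into complete bipartite subgraphs, {\it Trans.~Amer.~Math.~Soc.}, {\bf 308} (1988), 637--653.
\bibitem{lovasz} L.~Lov\'asz, A generalization of K\H{o}nig's theorem, {\it Acta Math.~Acad.~Sci.~Hungar.}, {\bf 21} (1970), 443--446.
\bibitem{mcd} C.~McDiarmid, On the method of bounded differences, in {\it Surveys in Combinatorics 1989}, Cambridge University Press (1989), 148--188.
\end{thebibliography}
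\end{document}
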